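\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\tildeF}{\widetilde{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the plasticity of the unit ball of $c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Leo's theorem that a non-expansive bijection of the unit ball of $c$ onto itself must be an isometry. The same method gives his companion theorem for $c_0$, in which the inverse is assumed to be continuous. Nothing deeper than the intermediate value theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

A map between metric spaces is \emph{non-expansive} if it never increases distances, \emph{non-contractive} if it never decreases them, and an \emph{isometry} if it has both properties. Following Naimpally, Piotrowski and Wingler \cite{NPW}, we say that a metric space is \emph{plastic} if all its non-expansive self-bijections are isometries. Totally bounded spaces are plastic \cite{NPW}, and so in particular are finite-dimensional balls.

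In 2016, Cascales, Kadets, Orihuela and Wingler \cite{CKOW} asked which Banach spaces have a plastic unit ball, and showed that strictly convex spaces do. Positive answers followed for $\ell_1$ \cite{KZ1}, for $\ell_1$-sums of strictly convex spaces \cite{KZ2}, and for spaces whose sphere is covered by finite-dimensional polyhedral extreme subsets \cite{AKZ}. In 2021, Leo \cite{Leo} proved that the unit ball of $c$ is plastic, and that a non-expansive bijection of the unit ball of $c_0$ is an isometry if its inverse is continuous. Fakhoury \cite{Fak} extended the first result to $C(K)$, where $K$ is a metrizable compact space with finitely many accumulation points. In 2026, Haller and Leo \cite{HL} settled the case of $\ell_\infty$ with the help of another of her results, and Tang \cite{Tang} used Brouwer's fixed point theorem to remove the continuity assumption for $c_0$. A Banach space with a non-plastic unit ball has now been announced \cite{Non}.

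This note gives short proofs of both of Leo's theorems. The original proof for $c$ passes through eleven lemmas. It also relies on three outside results: a theorem on preimages of extreme points \cite{CKOW}, the plasticity of finite-dimensional balls, and Mankiewicz's extension theorem \cite{Man}. The proof in \cite{Fak} starts in a similar way and ends with a further induction over a sequence of thresholds. Our proof for $c$ has four short lemmas and needs none of the three outside results.

Two observations account for most of the saving. First, testing the bijection $F$ on small multiples of the unit vectors shows at once that $F^{-1}$ sends coordinate faces of the ball into coordinate faces. In \cite{Leo,Fak} this comes at the end of a chain of lemmas on the signs and moduli of coordinates, and for $c$ we can drop that chain. Second, once $F$ is normalized, $F^{-1}$ is the identity on \emph{any} finite-dimensional cube that it maps into itself, so we are free to choose convenient cubes. Leo uses cubes of sequences with a constant tail, and their invariance under $F^{-1}$ takes a delicate separate argument \cite[Lemma~4.11]{Leo}. We let the tail approach its limit strictly from the inside, which makes that argument unnecessary.

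The remaining ingredients are adapted from earlier work and are proved here in full. The way we find $\sigma$ in Lemma~\ref{faces}, as well as Lemma~\ref{signs}, comes from the covering argument of \cite[Lemmas~3.1 and~3.2]{Leo}. Lemma~\ref{cubes} uses the induction that \cite[Lemma~4.8]{Leo} applies to tails equal to $\pm1$. Lemma~\ref{inside} is \cite[Lemma~4.10]{Leo}, proved with test points like those of \cite[Lemma~4.9]{Leo}. The proof of Lemma~\ref{auto} follows a step in \cite[Lemma~3.1]{Fak}. Lemma numbers refer to the arXiv versions.

\section{Preliminaries and notation}

All spaces are real, and $\N=\{1,2,\dots\}$. We write $x_n$ for the $n$-th coordinate of a sequence $x$, $e^n$ for the $n$-th unit vector, and $\one$ for $(1,1,\dots)$. A \emph{sign} is one of the numbers $\pm1$. In this section $X$ is either $c_0$ or $c$, and $B$ is its closed unit ball. We fix a non-expansive bijection $F\colon B\to B$ and denote its inverse, which is non-contractive, by $G$.

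By a \emph{face} we mean a set $\{y\in B: y_k=\theta\}$, where $k\in\N$ and $\theta$ is a sign. Two faces are disjoint only if they are \emph{opposite}, that is, have the same $k$ and different $\theta$. We call the face \emph{remote} from a point $u\in B$ if $\theta u_k<0$. All its points are then at distance greater than one from $u$. Every non-zero point has a remote face. The point $F(0)$ has none, because $\|y-F(0)\|\le\|G(y)\|\le1$ for all $y\in B$. Hence $F(0)=0$, and $F(x)\ne0$ for $x\ne0$.

\begin{lemma}\label{faces}
There are an injection $\sigma\colon\N\to\N$ and a sequence of signs $\alpha$ such that, for all $y\in B$ and $n\in\N$,
\[
|y_{\sigma(n)}|=1\quad\Longrightarrow\quad G(y)_n=\alpha_n y_{\sigma(n)}.
\]
\end{lemma}

\begin{proof}
Fix $n$. Let $\theta$ be a sign, let $0<t\le1$, and let $y$ lie in a face remote from $F(-\theta te^n)$. Then
\[
\|G(y)+\theta te^n\|\ge\|y-F(-\theta te^n)\|>1 .
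\]
Only the $n$-th coordinate of $G(y)+\theta te^n$ can exceed one in modulus, so $|\theta G(y)_n+t|>1$. Since $\theta G(y)_n\ge-1$, this means that
\begin{equation}\label{near}
\theta G(y)_n>1-t\ge0 .
\end{equation}
In particular, $G(y)_n$ is positive on each face remote from one of the points $F(-te^n)$, $0<t\le1$, and negative on each face remote from one of the points $F(te^n)$, $0<t\le1$. So every face of the first kind is opposite to every face of the second kind. All these points have remote faces, and therefore there is exactly one face of each kind. In other words, there are an index $\sigma(n)$ and a sign $\alpha_n$ such that, for all $\theta$ and $t$ as above, the one and only face remote from $F(-\theta te^n)$ is
\[
\{y\in B: y_{\sigma(n)}=\theta\alpha_n\}.
\]
If $y$ lies in this face, then \eqref{near} holds for every $t\in(0,1]$. Letting $t\to0$ gives $G(y)_n=\theta=\alpha_ny_{\sigma(n)}$.

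A point with only one remote face has only one non-zero coordinate. Thus $F$ maps the segment $[-e^n,e^n]$ into the line spanned by $e^{\sigma(n)}$, and the endpoints go to opposite sides of $0$. By the intermediate value theorem, the image contains all sufficiently small multiples of $e^{\sigma(n)}$. As $F$ is injective and two such segments meet only at $0$, the map $\sigma$ is injective.
\end{proof}

Put $\calA(y)_n=\alpha_ny_{\sigma(n)}$. For each of the two spaces we will check that $\calA$ is an isometric automorphism, that is, a linear isometry of $X$ onto $X$. Once this is known, $\tildeF=\calA\circ F$ is a non-expansive bijection of $B$. Its inverse $H=G\circ\calA^{-1}$ is non-contractive, and Lemma~\ref{faces} says that, for all $y\in B$ and $n\in\N$,
\begin{equation}\label{keep}
|y_n|=1\quad\Longrightarrow\quad H(y)_n=y_n .
\end{equation}
It is then enough to show that $H$ fixes the points of a dense subset of $B$. Indeed, the continuous map $\tildeF$ fixes the same points, so it is the identity, and $F$ is the restriction of $\calA^{-1}$.

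All the fixed points will come from the next lemma. For $a\in B$ and $N\in\N$, define the \emph{cube}
\[
Q(a,N)=\{y\in B: y_m=a_m\text{ for all }m>N\}.
\]

\begin{lemma}\label{cubes}
Let $H\colon B\to B$ be a non-contractive map satisfying \eqref{keep}. If $H$ maps a cube $Q=Q(a,N)$ into itself, then it fixes every point of $Q$.
\end{lemma}

\begin{proof}
Suppose not. Among the points of $Q$ moved by $H$, choose a point $y$ with as many indices $m\le N$ as possible such that $|y_m|=1$. Put $x=H(y)\in Q$, and take $n$ with $x_n\ne y_n$. Then $n\le N$, and $|y_n|<1$ by \eqref{keep}. Let $z\in Q$ be obtained from $x$ by replacing $x_n$ with $\theta=\sgn(x_n-y_n)$. We have $|z_n|=1$ and, by \eqref{keep}, $|z_m|=1$ whenever $|y_m|=1$. So $H(z)=z$ by the choice of $y$, and
\[
1-\theta y_n\le\|z-y\|\le\|H(z)-H(y)\|=\|z-x\|=1-\theta x_n .
\]
This contradicts $\theta(x_n-y_n)>0$.
\end{proof}

\section{The space $c_0$}

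Let $X=c_0$. We first check that $\sigma$ is onto, and record one inequality along the way. Nothing in this section is needed for the space $c$.

\begin{lemma}\label{signs}
The map $\calA$ is an isometric automorphism of $c_0$, and $x_n\tildeF(x)_n\ge0$ for all $x\in B$ and $n\in\N$.
\end{lemma}

\begin{proof}
Let $x\in B$ have finite support $S$. Since $\sigma$ is injective, we can take $y\in B$ with $y_{\sigma(n)}=\alpha_n\sgn x_n$ for all $n\in S$. By Lemma~\ref{faces}, $G(y)_n=\sgn x_n$ for $n\in S$, so
\[
\|y-F(x)\|\le\|G(y)-x\|\le1 .
\]
Hence $y_kF(x)_k\ge0$ whenever $|y_k|=1$. Taking $k=\sigma(n)$ gives $x_n\alpha_nF(x)_{\sigma(n)}\ge0$ for $n\in S$, and for $n\notin S$ this is trivial. If $k\notin\sigma(\N)$, we may choose $y_k$ to be either sign, so $F(x)_k=0$.

By continuity, both conclusions extend to all $x\in B$. The first is the required inequality. As $F$ is onto, the second shows that $\sigma(\N)=\N$, so $\calA$ is an isometric automorphism.
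\end{proof}

\begin{theorem}
If a non-expansive bijection $F$ of the unit ball of $c_0$ onto itself has a continuous inverse, then $F$ is an isometry.
\end{theorem}

\begin{proof}
Let $y\in B$ and $y_n=0$. For $|t|\le1$, Lemma~\ref{signs} applied to $x=H(y+te^n)$ gives $t\,H(y+te^n)_n\ge0$. Since $H$ is continuous, letting $t\to0$ from both sides gives $H(y)_n=0$. Thus $H$ maps each cube $Q(0,N)$ into itself. By Lemma~\ref{cubes}, it fixes all finitely supported points of $B$, and these are dense.
\end{proof}

\section{The space $c$}

Now let $X=c$. No continuity of $G$ is assumed.

\begin{lemma}\label{auto}
The map $\calA$ is an isometric automorphism of $c$.
\end{lemma}

\begin{proof}
Lemma~\ref{faces} gives $G(\one)=\alpha$, so the sequence of signs $\alpha$ converges. If some $k$ were outside $\sigma(\N)$, the same lemma would give $G(\one-2e^k)=\alpha$, although $G$ is injective. So $\sigma$ is a permutation, and the claim follows.
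\end{proof}

We now apply Lemma~\ref{cubes} twice. The first application is to cubes with tail $\pm1$, and it shows that $H$ does not move the coordinates that are smaller in modulus than the limit.

\begin{lemma}\label{inside}
If $y\in B$ and $|y_n|<|\lim y|$, then $H(y)_n=y_n$.
\end{lemma}

\begin{proof}
Put $x=H(y)$, and write $\lim x=\eta h$, where $\eta$ is a sign and $h\ge0$. By \eqref{keep}, $H$ maps each cube $Q(\eta\one,N)$ into itself, so it fixes all points of these cubes.

Take an index $k$, a sign $\theta$ and $N\ge k$. Let $z$ be obtained from $x$ by replacing $x_k$ with $\theta$, and $x_m$ with $\eta$ for all $m>N$. Then $H(z)=z$, so
\[
1-\theta y_k\le\|z-y\|\le\|z-x\|=\max\Big\{1-\theta x_k,\ \sup_{m>N}(1-\eta x_m)\Big\}.
\]
Letting $N\to\infty$, we obtain
\begin{equation}\label{min}
\theta y_k\ge\min\{\theta x_k,h\}.
\end{equation}
Letting $k\to\infty$ in \eqref{min} gives $\theta\lim y\ge\theta\lim x$ for both signs $\theta$, so $\lim y=\lim x$. Hence $|y_n|<h$, and \eqref{min} with $k=n$ forces $\theta y_n\ge\theta x_n$ for both signs. That is, $x_n=y_n$.
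\end{proof}

The second application is to cubes whose tail consists entirely of such coordinates.

\begin{theorem}
Every non-expansive bijection $F$ of the unit ball of $c$ onto itself is an isometry.
\end{theorem}

\begin{proof}
For $0<|\ell|\le1$, define $a^\ell\in B$ by $a^\ell_m=(1-1/m)\ell$. Every $y\in Q(a^\ell,N)$ satisfies $|y_m|<|\ell|=|\lim y|$ for all $m>N$. By Lemma~\ref{inside}, $H$ maps $Q(a^\ell,N)$ into itself, and by Lemma~\ref{cubes} it fixes every point of this cube.

The distance from a point $x\in B$ to $Q(a^\ell,N)$ is $\sup_{m>N}|x_m-a^\ell_m|$, which tends to $|\lim x-\ell|$ as $N\to\infty$. So the union of these cubes over all $\ell$ and $N$ is dense in $B$. Therefore $F$ is the restriction of the isometry $\calA^{-1}$.
\end{proof}

\end{document}
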